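\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\sur}{/\!/}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem*{conv*}{Convention}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\title{The deloopings of Wilson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Applying Poincar\'e duality along a chain of finite Hopf algebras, we prove that an irreducible Wilson space has no exotic deloopings, at every prime and every height. We also prove that the $p$-local spectrum $\BP{n}$ is determined by its mod $p$ cohomology, which was open for $p=2$ and $n\geq 4$.
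\end{abstract}

\maketitle

\begin{conv*}
We fix a prime $p$ and an integer $n\geq 1$. Homology and cohomology have coefficients in the field $\F$ with $p$ elements. Apart from $p$-completions, spectra are $p$-local and bounded below, and their homotopy groups are finitely generated over $\Z_{(p)}$. When $p=2$, $P^a$ stands for $Sq^{2a}$.
\end{conv*}

\section{Introduction}

Let $Y$ be a space. A \emph{delooping} of $Y$ is a connective spectrum $X$ such that $\Omega^\infty X$ is homotopy equivalent to $Y$. The equivalence need not respect any multiplication. This paper is about the \emph{Wilson spaces}
\[ Y(n,k):=\Omega^\infty\Sigma^k\BP{n},\qquad k\geq 1, \]
where $\BP{n}$ is the truncated Brown--Peterson spectrum. We call a delooping of $Y(n,k)$ \emph{exotic} if it is not equivalent to $\Sigma^k\BP{n}$.

Exotic deloopings exist when $k$ is small. Put
\[ k_n:=1+2(1+p+\dots+p^{n-1}). \]
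Wilson \cite{Wi75} constructed a splitting of spaces
\begin{equation}\label{eq:split}
Y(n,k)\simeq Y(n-1,k)\times Y(n,k+2p^n-2)\qquad\text{for } k<k_n,
\end{equation}
and the right-hand side has an evident exotic delooping. He also showed that the spaces $Y(n,k)$ with $k_n\leq k<k_{n+1}$ are irreducible. Together with $K(\Z_{(p)},2)$, they are the building blocks of all simply connected $p$-local $H$-spaces of finite type with torsion-free homotopy and homology.

The problem of exotic deloopings goes back to Adams and Priddy \cite{AP76}, who proved that $BSO$ and $BSU$ have unique deloopings after localization at $p$. For $p=2$, the space $BSU$ is $Y(1,4)$. Their proof has two halves. One first finds the cohomology of a delooping as a module over the Steenrod algebra $\A$, and then shows that this module determines the spectrum.

At higher heights only the second half has been studied, as far as we know. Angeltveit and Lind \cite{AL17} proved that $H^*\BP{n}$ determines the $p$-completion of $\BP{n}$. This does not settle the $p$-local question, since infinite spectra with the same completion can be inequivalent. Lee \cite{Le23} proved the $p$-local statement for $p$ odd, and for $p=2$ and $n\leq 3$. We know of no earlier uniqueness theorem for the deloopings of $Y(n,k)$ with $n\geq 2$.

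Our main result is that \eqref{eq:split} is the only source of exotic deloopings.

\begin{thm*}[Theorem \ref{thm:deloop}]
Every delooping of $Y(n,k)$ is equivalent to $\Sigma^k\BP{n}$ if and only if $k\geq k_n$.
\end{thm*}

To prove it at the prime $2$ we need the cases left open in \cite{Le23}. Our argument for them is the same for all $p$ and $n$.

\begin{thm*}[Theorem \ref{thm:cohomology}]
If $H^*X\cong H^*\BP{n}$ as $\A$-modules, then $X\simeq\BP{n}$.
\end{thm*}

In particular, the $2$-local homotopy type of $\BP{n}$ does not depend on the generators of $\pi_*BP$ used to define it.

One step, a degree count after Poincar\'e duality, follows the computation of the stable Picard group of $\A(2)$ by Bhattacharya and Ricka \cite{BR17}. They cut $\A(2)$ along a chain of Hopf subalgebras with exterior quotients. At each stage, exotic objects would have to appear on one line of a descent spectral sequence. Poincar\'e duality shifts that line by the top degree of a finite Hopf algebra, and an inequality between degrees shows that the line is empty.

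For us the line is the stem $-1$ of the Adams spectral sequence for self-maps of $\BP{n}$. That one should bound the odd classes in this spectral sequence is Lee's idea. We express these classes as the higher cohomology of a bundle of Hopf algebras on $\PP^n$. The bundle is a union of finite Hopf subalgebras, whose successive quotients are dual to truncated polynomial algebras, exterior when $p=2$ (Lemma \ref{lem:filtration} and Remark \ref{rk:chain}). Poincar\'e duality in each quotient introduces a power of a determinant. Its degree is just large enough to move all the higher cohomology into negative stems (Proposition \ref{pro:elementary}). This gives Theorem \ref{thm:cohomology}. An induction on degrees, using two unstable facts from the appendix, then identifies the cohomology of any delooping.

Both halves use that $\pi_*\BP{n}$ is even and torsion-free. We make no claim about the analogous questions for $\mathit{tmf}$.

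\tableofcontents

\section{Set up}\label{sec:setup}

The Milnor primitives $Q_i\in\A$ have degree $2p^i-1$ and satisfy
\begin{equation}\label{eq:Q}
Q_{i+1}=P^{p^i}Q_i-Q_iP^{p^i}.
\end{equation}
Let $E(m)$ be the exterior algebra on $Q_0,\dots,Q_m$, and let $\A\sur E(m)=\A\otimes_{E(m)}\F$. We use two consequences of Milnor's description of $\A$ \cite{Mi58}. Every element of odd degree lies in the left ideal generated by all the $Q_j$. The module $\A\sur E(m)$ vanishes in odd degrees below $2p^{m+1}-1$, and is spanned by $Q_{m+1}$ in that degree.

Choose polynomial generators $v_i$ of $\pi_*BP$, with $v_0=p$. The $BP$-module $\BP{m}$ has homotopy $\Z_{(p)}[v_1,\dots,v_m]$, and $\BP{-1}=H\F$. There are cofibre sequences
\begin{equation}\label{eq:cofibre}
\Sigma^{2p^m-2}\BP{m}\xrightarrow{\,v_m\,}\BP{m}\longrightarrow\BP{m-1}\xrightarrow{\,\partial_m\,}\Sigma^{2p^m-1}\BP{m},
\end{equation}
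and $H^*\BP{m}\cong\A\sur E(m)$ for every choice of generators \cite{JW73,Wi75,LN14}. We abbreviate $\BP{n}$ to $B$.

For a spectrum $X$, the Adams spectral sequence takes the form
\begin{equation}\label{eq:ass}
\ext^{s,t}_{\A}(H^*B,H^*X)\cong\ext^{s,t}_{E(n)}(\F,H^*X)\Longrightarrow[\Sigma^{t-s}X,B^\wedge_p].
\end{equation}
It is finite in each bidegree, so it converges strongly \cite{Bo99}. We call $t-s$ the \emph{stem}.

Let $S=\F[v_0,\dots,v_n]$, where $v_i$ has filtration $1$ and stem $2p^i-2$. For a finite $E(n)$-module $N$, the group $\ext_{E(n)}(\F,N)$ is the cohomology of $S\otimes N$ with differential $\sum_i v_iQ_i$. Here a class of degree $j$ in $N$ has filtration $0$ and stem $-j$.

Milnor's formulas give an isomorphism of $E(n)$-modules
\[ H_*B\cong M:=\F[t_1,t_2,\dots]\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots),\qquad Q_i\tau_l=t_{l-i}^{p^i}, \]
where the $Q_i$ act as $\F[t_1,t_2,\dots]$-linear derivations. The degrees of $t_j$ and $\tau_l$ are $2p^j-2$ and $2p^l-1$. For $p=2$ these classes are the conjugates of $\xi_j^2$ and $\xi_{l+1}$, and the isomorphism is not multiplicative.

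Give $t_j$ and $\tau_j$ the \emph{weight} $p^j$. The $Q_i$ preserve weight, so $M=\bigoplus_wM_w$ is a sum of finite $E(n)$-modules. This is the usual Brown--Gitler decomposition; compare \cite{Ma81,Cu19}.

\begin{de}
Let $K=S\otimes M$ be the Koszul complex of the ring $S[t_1,t_2,\dots]$ on the elements
\[ r_l=\sum_{i=0}^n v_i\,t_{l-i}^{p^i},\qquad l>n. \]
Let $K_w$ be its summand of weight $w$, and let $K_{w,m}\subset K_w$ be the part of exterior degree $m$. We give $v_j$, $t_j$ and $\tau_j$ the \emph{internal degree} $p^j-1$.
\end{de}

The differential preserves internal degree. It also preserves filtration if we put $t_j$ in filtration $0$ and $\tau_l$ in filtration $1$. Writing $K_w^\vee$ for the $S$-linear dual, we have in each bidegree
\begin{equation}\label{eq:E2}
\ext_{E(n)}(\F,H^*B)\cong\prod_w\bigoplus_m H^m(K_w^\vee).
\end{equation}
A class of internal degree $\delta$ in $H^m(K_w^\vee)$ lies in the stem $2\delta-m$.

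We now pass to $\PP^n=\mathrm{Proj}\,S$, formed with respect to the filtration grading. The internal degree defines an action of the multiplicative group on $\PP^n$. By a \emph{bundle} we mean an equivariant vector bundle, and all maps of bundles are equivariant. Thus
\[ H^m_*(V):=\bigoplus_{s\in\Z}H^m(\PP^n,V(s)) \]
is graded by internal degree.

\begin{de}
A \emph{line of internal degree $\delta$} is the bundle associated with a free $S$-module on one generator, of internal degree $\delta$ and of any filtration.

Let $\C(\delta)$ be the smallest class of bundles which contains $0$ and the lines of internal degree at most $\delta$, and has the following property. If $0\to V'\to V\to V''\to0$ is exact and $V'\in\C(\delta)$, then $V\in\C(\delta)$ if and only if $V''\in\C(\delta)$.
\end{de}

\begin{rk}
Under the correspondence of \cite{BGG78}, lines are the suspensions of the unit in the stable category of $E(n)$-modules. They are the standard Picard elements of \cite{BR17}.
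\end{rk}

Put $\sigma=\sum_{i=0}^n(p^i-1)$, and note that $\sigma\geq1$.

\begin{lemma}\label{lem:C}
Let $V\in\C(\delta)$.
\begin{enumerate}
\item If $W\in\C(\epsilon)$, then $V\otimes W\in\C(\delta+\epsilon)$.
\item If $m\geq1$, then $H^m_*(V)$ vanishes in internal degrees above $\delta-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds for two lines. Tensoring with a bundle is exact, so it follows for all $V$ when $W$ is a line, and then for all $W$.

The only higher cohomology of $\OO$ is
\[ H^n_*(\OO)=(v_0\cdots v_n)^{-1}\,\F[v_0^{-1},\dots,v_n^{-1}], \]
which lies in internal degrees at most $-\sigma$. This proves (2) for lines. Suppose that $0\to V'\to V\to V''\to0$ is exact and that $V'$ satisfies (2). Then $H^m_*(V)\to H^m_*(V'')$ is bijective for $m\geq1$ in internal degrees above $\delta-\sigma$. Hence $V$ satisfies (2) if and only if $V''$ does.
\end{proof}

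The bundles that we need are built from the additive polynomials in the $t_j$. For $k\geq1$, let
\[ U_k=\bigoplus_{1\leq j\leq k}\OO\cdot t_j^{p^{k-j}},\qquad R_k=\bigoplus_{n<l\leq k}\OO\cdot r_l^{p^{k-l}}. \]
These are sums of lines, of internal degrees $p^k-p^{k-j}$ and $p^k-p^{k-l}$ respectively. The formula
\[ r_l^{p^{k-l}}=\sum_{i=0}^n v_i^{p^{k-l}}\,t_{l-i}^{p^{k-l+i}} \]
defines a map $R_k\to U_k$. At a given point of $\PP^n$, let $i$ be least with $v_i\neq0$. The largest index of a variable $t_j$ occurring in $r_l^{p^{k-l}}$ at that point is $l-i$. These indices are distinct, so the map is injective on every fibre.

\begin{de}
Let $N_k=U_k/R_k$. It is a bundle of rank $\min(k,n)$.
\end{de}

\section{An elementary case: one truncated polynomial algebra}

For a bundle $V$, let $T(V)=\bigoplus_aT^a(V)$ be the quotient of the symmetric algebra by the $p$-th powers of the local sections of $V$. Locally it is a truncated polynomial algebra, and for $p=2$ it is the exterior algebra. In this section we bound the duals of the homogeneous pieces of $T(N_k)$.

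\begin{pro}\label{pro:elementary}
For all $k\geq1$ and $a\geq0$, the bundle $T^a(N_k)^\vee$ belongs to $\C(0)$.
\end{pro}

The classes $\C(\delta)$ are adapted to quotients, so they do not behave well under duals. We first bound $T^b(N_k)$ itself, and then remove the dual by Poincar\'e duality.

\begin{lemma}\label{lem:powers}
For all $b\geq 0$, we have $T^b(N_k)\in\C(bp^k)$.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. The bundles $T^i(U_k)$ and $T^i(R_k)$ are sums of lines of internal degree at most $ip^k$. Filter $T(U_k)$ by the powers of the ideal generated by $R_k$. Since $R_k$ is locally a summand of $U_k$, the associated graded is $T(R_k)\otimes T(N_k)$. The kernel of the surjection $T^b(U_k)\to T^b(N_k)$ therefore has a filtration with quotients
\[ T^i(R_k)\otimes T^{b-i}(N_k),\qquad 1\leq i\leq b. \]
These lie in $\C(bp^k)$ by induction and Lemma \ref{lem:C}(1). So the kernel and $T^b(U_k)$ lie in $\C(bp^k)$, and hence so does $T^b(N_k)$.
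\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:elementary}]
If $a=0$ or $k\leq n$, then $T^a(N_k)$ is a sum of lines of non-negative internal degree, and there is nothing to prove. Suppose that $a\geq1$ and $k>n$, so that $N_k$ has rank $n$. We may assume that $a\leq n(p-1)$, since otherwise $T^a(N_k)=0$.

The top piece $T^{n(p-1)}(N_k)$ is $(\det N_k)^{p-1}$, and multiplication into it is a perfect pairing. Thus
\begin{equation}\label{eq:poincare}
T^a(N_k)^\vee\cong T^{n(p-1)-a}(N_k)\otimes(\det N_k)^{-(p-1)}.
\end{equation}
The bundle $\det N_k=\det U_k\otimes(\det R_k)^{-1}$ is a line of internal degree $\sum_{j=1}^n(p^k-p^{k-j})$. Its $(p-1)$-st power has internal degree
\[ n(p-1)p^k-p^k+p^{k-n}. \]
By Lemma \ref{lem:powers}, the right-hand side of \eqref{eq:poincare} lies in $\C(\delta)$ for
\[ \delta=\bigl(n(p-1)-a\bigr)p^k-\bigl(n(p-1)p^k-p^k+p^{k-n}\bigr)=(1-a)p^k-p^{k-n}. \]
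This is negative because $a\geq1$.
\end{proof}

\section{Two reductions to $\BP{n}$}

We first assemble the algebras $T(N_k)$ and show that the obstruction line is empty (Proposition \ref{pro:vanishing}). This takes us from the cohomology of $\BP{n}$ to the spectrum. We then go from the space $Y(n,k)$ to the cohomology (Proposition \ref{pro:recognition}).

\begin{lemma}\label{lem:filtration}
The complex of bundles associated with $K_w$ is a resolution of a bundle $F_w$. The bundle $F_w$ has a finite filtration whose quotients are sums of bundles
\[ \bigotimes_k T^{a_k}(N_k),\qquad\text{with }\sum_k a_kp^k=w. \]
\end{lemma}

\begin{proof}
Let $\mathcal{P}=\OO[t_1,t_2,\dots]$, and let $U$, $R$ and $N$ be the sums over $k$ of the $U_k$, $R_k$ and $N_k$. All of these have finite rank in each weight. Let $\mathcal{P}^{\leq b}$ be spanned by the products of at most $b$ local sections of $U$. Call a monomial \emph{truncated} if all its exponents are less than $p$.

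The $p$-th power of a section of $U$ is again a section of $U$, so there is a surjection $T(U)\to\mathrm{gr}\,\mathcal{P}$. By base $p$ expansion, each monomial in the $t_j$ is uniquely a truncated monomial in the elements $t_j^{p^e}$. Hence $T(U)\cong\mathrm{gr}\,\mathcal{P}$.

Now work over a local ring of $\PP^n$ and trivialize $\OO(1)$. Choose for each $k$ a complement to $R_k$ in $U_k$, and let $x_1,x_2,\dots$ be a union of bases of these complements. The $r_l^{p^e}$ and the $x_i$ together form a basis of $U$. So the truncated monomials in these elements form a basis of $\mathcal{P}$, and those of length at most $b$ form a basis of $\mathcal{P}^{\leq b}$.

The truncated monomials in the $r_l^{p^e}$ are exactly the monomials in the $r_l$. Therefore the $r_l$ generate a polynomial subalgebra, and $\mathcal{P}$ is free over it on the truncated monomials in the $x_i$. It follows that the Koszul complex resolves $F=\mathcal{P}/(r_{n+1},r_{n+2},\dots)$, and that $F$ is locally free on those monomials.

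Give $F$ the image filtration. There is a globally defined surjection $T(N)\to\mathrm{gr}\,F$, and our local bases show that it is an isomorphism. Since $T(N)=\bigotimes_kT(N_k)$ and $N_k$ has weight $p^k$, the lemma follows on taking the part of weight $w$.
\end{proof}

\begin{rk}\label{rk:chain}
The $r_l$ are additive, so $F$ is a bundle of Hopf algebras in which the $t_j$ are primitive. The duals of its quotients $F/(N_{k+1},N_{k+2},\dots)$ form a chain of finite Hopf subalgebras of $F^\vee$, with successive quotients $T(N_k)^\vee$. This chain resembles the chain $D(2)\subset C(2)\subset\A(2)$ in \cite{BR17}.
\end{rk}

\begin{pro}\label{pro:vanishing}
For $m\geq1$, the group $H^m(K_w^\vee)$ vanishes in internal degrees above $-\sigma$. Consequently
\[ \ext^{s,t}_\A(H^*B,H^*B)=0\qquad\text{if $t-s$ is odd and $t-s>-2\sigma-1$.} \]
In particular the stem $-1$ is zero.
\end{pro}

\begin{proof}
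By Lemma \ref{lem:filtration}, the bundle $F_w^\vee$ is filtered by sums of tensor products of bundles $T^{a}(N_k)^\vee$. So $F_w^\vee\in\C(0)$, by Proposition \ref{pro:elementary} and Lemma \ref{lem:C}(1).

Dualizing the resolution of $F_w$ gives a finite right resolution of $F_w^\vee$ by the bundles associated with the $K_{w,m}^\vee$. There is thus a spectral sequence
\[ E_1^{m,j}=H^j_*(K_{w,m}^\vee)\Longrightarrow H^{m+j}_*(F_w^\vee). \]
The row $j=0$ is the complex $K_w^\vee$. Each $K_{w,m}^\vee$ is free on generators of internal degree at most $0$, so the other rows vanish in internal degrees above $-\sigma$. In those degrees we obtain $H^m(K_w^\vee)\cong H^m_*(F_w^\vee)$, which is zero for $m\geq1$ by Lemma \ref{lem:C}(2).

By \eqref{eq:E2}, a nonzero class in an odd stem has $m\geq 1$. Its stem is then $2\delta-m\leq-2\sigma-1$.
\end{proof}

The passage from this vanishing to a $p$-local statement follows the strategy of \cite{Le23}.

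\begin{thm}\label{thm:cohomology}
Let $X$ be a spectrum with $H^*X\cong H^*\BP{n}$ as $\A$-modules. Then $X\simeq\BP{n}$.
\end{thm}

\begin{proof}
Give $X$ a cell structure whose cells correspond to a basis of $H_*X$, and let $X^d$ be the $d$-skeleton. Then $X^1$ is the $p$-local sphere. By Proposition \ref{pro:vanishing}, the generator of $\ext^{0,0}$ is a permanent cycle in \eqref{eq:ass}. Hence the restriction $[X,B^\wedge_p]\to[X^1,B^\wedge_p]=\Z_p$ is onto.

Let $d$ be odd. We claim that $[\Sigma^{-1}(X/X^d),B^\wedge_p]$ is finite. As an $E(n)$-module, $H^*(X/X^d)$ is the product of the modules $L_w$, where $L_w$ is the part of $M_w^\vee$ in degrees above $d$. For all but finitely many $w$ we have $L_w=M_w^\vee$, and this factor contributes nothing to the stem $-1$.

Consider one of the remaining $w$. The $Q_0$-homology of $M$ is $\F[t_1,\dots,t_n]$, which is even. As $d+1$ is even, the $Q_0$-homology of $L_w$ is even too. Filter $v_0^{-1}S\otimes L_w$ by the powers of $(v_1,\dots,v_n)$. This filtration is finite in each stem, and the associated graded has cohomology
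\[ v_0^{-1}S\otimes H(L_w;Q_0), \]
which lies in even stems. So the stem $-1$ of $\ext_{E(n)}(\F,L_w)$ is $v_0$-torsion. It is finitely generated over $\F[v_0]$, hence finite. The claim now follows from \eqref{eq:ass}.

For $d$ odd, put $G_d=[X^d,B]$. This is a finitely generated $\Z_{(p)}$-module, and $G_d\otimes\Z_p=[X^d,B^\wedge_p]$. Let $J_d\subset G_d\otimes\Z_p$ be the image of $[X,B^\wedge_p]$, and let $I_d$ be its preimage in $G_d$. By the claim, $J_d$ has finite index, so $I_d\otimes\Z_p=J_d$. The restriction $J_{d+2}\to J_d$ is onto, and therefore so is $I_{d+2}\to I_d$, by faithful flatness.

Since $I_1=G_1=\Z_{(p)}$, the element $1\in I_1$ lifts to a compatible family of maps $X^d\to B$. By the Milnor sequence, this family comes from a map $f\colon X\to B$. The map $f^*$ sends the generator of the cyclic module $H^*B$ to a generator of $H^*X$. It is thus onto, and bijective by dimension. So $f$ is an equivalence.
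\end{proof}

We turn to the second reduction.

\begin{pro}\label{pro:recognition}
Let $X$ be a spectrum with $\pi_*X\cong\pi_*B$ as graded groups. Suppose that the mod $p$ Hurewicz homomorphism of the space $Z=\Omega^\infty\Sigma^{k_n}X$ vanishes in degrees above $k_n$. Then $H^*X\cong\A\sur E(n)$.
\end{pro}

\begin{proof}
Write $\ext(N)$ for $\ext_\A(N,\F)$, and consider the Adams spectral sequence for $\pi_*X$, with $E_2=\ext(H^*X)$. We will use the following count of towers.
\begin{itemize}
\item[($*$)] Suppose that the stem $j$ of $E_2$ is free of finite rank $r$ over $\F[v_0]$. Then $r\geq\operatorname{rank}\pi_jX$. If equality holds, no nonzero class in the stem $j$ is hit by a differential.
\end{itemize}
Indeed, the integral Hurewicz map is a rational isomorphism, and it takes elements of Adams filtration $s$ to multiples of $p^s$. So the stem $j$ of $E_\infty$ has rank at least $\operatorname{rank}\pi_jX$ over $\F[v_0]$. A nonzero submodule of boundaries would make this rank less than $r$.

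Let $\iota$ generate $H^0X$. As $\pi_0X=\Z_{(p)}$, we have $Q_0\iota=0$. Suppose that $Q_0,\dots,Q_m$ annihilate $\iota$, where $0\leq m\leq n$, and let
\[ \varphi\colon\A\sur E(m)\longrightarrow H^*X \]
be the resulting map, with image $\A\iota$. Suppose that $\varphi$ is bijective in degrees below $d$, where $d\geq1$. If $m<n$, suppose also that $d\leq2p^{m+1}-1$.

The group $\ext(N)$ vanishes in stems below the lowest degree of $N$. Applying this to the cokernel and the kernel of $\varphi$, we obtain two facts.
\begin{itemize}
\item[(a)] The map $\ext(H^*X)\to\ext(\A\iota)$ is bijective in stems at most $d-1$.
\item[(b)] The map $\ext(\A\iota)\to\ext(\A\sur E(m))=\F[v_0,\dots,v_m]$ is bijective in stems at most $d-2$. It is also bijective in the stem $d-1$ if $\varphi$ is injective in degree $d$.
\end{itemize}
The stem $j$ of $\F[v_0,\dots,v_m]$ is free over $\F[v_0]$. Its rank equals that of $\pi_jX$ if $m=n$ or $j<2p^{m+1}-2$. Its rank is smaller if $m<n$ and $j=2p^{m+1}-2$.

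\emph{Case 1: $m<n$ and $d=2p^{m+1}-1$.} If $Q_{m+1}\iota$ were nonzero, $\varphi$ would be injective in degree $d$. By (a) and (b), the stem $d-1$ of $E_2$ would then have too small a rank, contradicting ($*$). So $Q_{m+1}\iota=0$.

\emph{Case 2: $m=n$ or $d<2p^{m+1}-1$.} We show that $\varphi$ is bijective in degree $d$.

Suppose that $\varphi$ is not injective in degree $d$. Then $\ext^{1,d}(\A\iota)\neq0$. By (a), there is a class $z\in\ext^{1,d}(H^*X)$ with nonzero restriction to $\A\iota$. By (a), (b) and ($*$), nothing in the stem $d-2$ is hit, so $z$ is a permanent cycle. It has filtration $1$, so it is not a boundary. It therefore detects a nonzero element $\alpha\in\pi_{d-1}X$, and $d$ is odd. As $\A\sur E(m)$ is nonzero in the odd degree $d$, we have $d\geq2p^{m+1}-1$, which forces $m=n$.

Let $C\alpha$ be the cofibre of $\alpha$, and let $\tilde\iota\in H^0(C\alpha)$ lift $\iota$. The extension
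\[ 0\to\Sigma^d\F\to H^*(C\alpha)\to H^*X\to0 \]
represents $z$, so it does not split over $\A\iota$. Hence there is $\theta\in\A$ of degree $d$ such that $\theta\tilde\iota$ is a nonzero multiple of the class of the new cell. On the other hand, $Q_i\tilde\iota=0$ for $i\leq n$, since these classes have degree less than $d$.

Let $Z'$ be the mapping cone of the map $S^{k_n+d-1}\to Z$ adjoint to $\alpha$. There is a map $\Sigma^\infty Z'\to\Sigma^{k_n}C\alpha$ of degree one on the new cell. Let $y\in H^{k_n}(Z')$ be the pullback of $\tilde\iota$. The attaching map has zero Hurewicz image by hypothesis, so the class of the new cell is nonzero in $H^*Z'$. Thus $\theta y\neq0$.

However, $Q_0,\dots,Q_n$ annihilate $y$, and $k_n<2p^n$. By Lemma \ref{lem:unstable}, every $Q_j$ annihilates $y$. Since $\theta$ has odd degree, it lies in the left ideal generated by the $Q_j$, and so $\theta y=0$. This contradiction shows that $\varphi$ is injective in degree $d$.

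Suppose now that $\varphi$ is not surjective in degree $d$. Then $\ext^{0,d}(H^*X)\neq0$. By (a), (b) and ($*$), nothing in the stem $d-1$ is hit, so these classes are permanent cycles. Hence some element of $\pi_dX$ has nonzero image in $H_dX$. This Hurewicz map factors through that of $Z$ in degree $k_n+d$, which vanishes. This contradiction completes Case 2.

Starting from $m=0$, Case 2 raises $d$ until Case 1 applies, and Case 1 allows us to begin again with $m+1$. Once $m=n$, Case 2 shows that $\varphi$ is bijective in all degrees.
\end{proof}

\begin{thm}\label{thm:deloop}
Let $k\geq1$. Every delooping of $Y(n,k)$ is equivalent to $\Sigma^k\BP{n}$ if and only if $k\geq k_n$.
\end{thm}

\begin{proof}
If $k<k_n$, then \eqref{eq:split} provides the delooping
\[ \Sigma^k\BP{n-1}\vee\Sigma^{k+2p^n-2}\BP{n}. \]
Its cohomology is not cyclic, so it is exotic.

Let $k\geq k_n$, and write a given delooping as $\Sigma^kX$. Then $\pi_*X\cong\pi_*B$, and
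\[ \Omega^\infty\Sigma^{k_n}X\simeq\Omega^{k-k_n}Y(n,k)\simeq Y(n,k_n). \]
By Proposition \ref{pro:hurewicz}, the spectrum $X$ satisfies the hypotheses of Proposition \ref{pro:recognition}. So $H^*X\cong\A\sur E(n)$, and $X\simeq\BP{n}$ by Theorem \ref{thm:cohomology}.
\end{proof}

\appendix
\section{Two unstable computations}

This appendix proves the two facts about spaces used above. Both are essentially contained in Wilson's work \cite{Wi75}. The test class in the second proof is of the kind studied by Tamanoi \cite{Ta97}.

\begin{lemma}\label{lem:unstable}
Let $y$ be a class of degree less than $2p^n$ in the cohomology of a space. If $Q_ny=0$, then $Q_jy=0$ for all $j\geq n$.
\end{lemma}

\begin{proof}
For $j\geq n$, instability gives $P^{p^j}y=0$. So $Q_{j+1}y=P^{p^j}Q_jy$ by \eqref{eq:Q}, and the result follows by induction.
\end{proof}

\begin{pro}\label{pro:hurewicz}
If $k\geq k_n$, the mod $p$ Hurewicz homomorphism of $Y(n,k)$ vanishes in degrees above $k$.
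\end{pro}

\begin{proof}
Multiplication by a monomial $x$ in $v_1,\dots,v_n$ defines a map $Y(n,k+|x|)\to Y(n,k)$ which sends $v_i$ to $xv_i$. So it suffices to show that $v_i$ has zero Hurewicz image in $Y(n,k)$, for all $1\leq i\leq n$ and all $k\geq k_n$. The map $Y(n,k)\to Y(i,k)$ is a homology isomorphism in degrees below $k+2p^{i+1}-2$. We may therefore work in $Y(i,k)$, where $k\geq k_i$.

Let $\iota_j$ generate $H^0\BP{j}$. By \eqref{eq:cofibre}, the class $\partial_j^*\iota_j$ spans the kernel of $\A\sur E(j-1)\to\A\sur E(j)$ in degree $2p^j-1$. So it is a nonzero multiple of $Q_j\iota_{j-1}$. Consider the fibration
\[ Y(i,k+2p^i-2)\longrightarrow Y(i,k)\longrightarrow Y(i-1,k). \]
The fundamental class of the fibre transgresses to a nonzero multiple of $Q_i\iota$, where $\iota$ is the fundamental class of the base. If $v_i$ had nonzero Hurewicz image, the fundamental class of the fibre would extend to the total space, and its transgression would vanish. It is thus enough to prove that $Q_i\iota\neq0$ in $H^*Y(i-1,k)$.

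Let $u_0,\dots,u_i$ be a basis of $H^1(B(\Z/p)^{i+1})$, and put $x_a=Q_0u_a$. Applying $\partial_{i-1}\cdots\partial_0$ to the product $u_0\cdots u_i$ gives a class in $\BP{i-1}$-cohomology, of degree
\[ (i+1)+\sum_{j<i}(2p^j-1)=k_i. \]
After suspension, this is a map $\Sigma^{k-k_i}B(\Z/p)^{i+1}\to Y(i-1,k)$. It pulls $Q_i\iota$ back to a nonzero multiple of the suspension of $Q_i\cdots Q_0(u_0\cdots u_i)$. The $Q_b$ are derivations with $Q_bu_a=x_a^{p^b}$ and $Q_bx_a=0$. Hence
\[ Q_i\cdots Q_0(u_0\cdots u_i)=\pm\det\bigl(x_a^{p^b}\bigr)_{0\leq a,b\leq i}. \]
The monomials in the expansion of this determinant are distinct, so it is nonzero.
\end{proof}

\end{document}
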